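\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\YES}{\mathsf{yes}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sur}{\operatorname{sur}}

\begin{document}
\title{The complexity of dominating set reconfiguration\\ on series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Can one dominating set of a graph be turned into another by adding and deleting single vertices, so that every intermediate set is dominating and has at most $k$ vertices?
This question is known to be decidable in linear time on forests, and PSPACE-complete on graphs whose treewidth is bounded by some unspecified constant.
In this paper, we determine where the complexity changes: the problem is PSPACE-complete already for treewidth two.
Hardness holds on series-parallel graphs of maximum degree three and bandwidth at most $15$, and it holds for token jumping and token sliding as well.
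The best explicit treewidth bounds known before were twelve for PSPACE-hardness, under token sliding only, and four for NP-hardness.
\end{abstract}

\section{Introduction}

Suppose that guards stand on some vertices of a graph, and that a guard watches its own vertex and the neighbors of that vertex.
The occupied vertices form a {\em dominating set} if the whole graph is watched.
A smallest dominating set is hard to find in general, but dynamic programming finds one in linear time on graphs of bounded treewidth~\cite{TP97}.

\subsection{Our problem}

Moving the guards to new posts, with no vertex ever left unwatched, is a different task.
An instance of {\sc dominating set reconfiguration (DSR)} consists of a graph $G$, a threshold $k$, and dominating sets $D_s$ and $D_t$ of size at most $k$.
It is a $\YES$-instance if $D_t$ can be reached from $D_s$ by additions and deletions of single vertices, through dominating sets of size at most $k$.
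In two well-studied variants the size of the set stays fixed.
A step of {\em token jumping} replaces one vertex by any other vertex, and a step of {\em token sliding} replaces one vertex by a neighbor.
We ask for the smallest treewidth at which these problems are hard.

\subsection{Known and related results}

Haddadan et al.~\cite{HIM16} proved that {\sc DSR} is PSPACE-complete on planar graphs of maximum degree six and, using a theorem of Wrochna~\cite{Wro18}, on graphs of bounded bandwidth.
They also solved it in linear time on forests, cographs, and interval graphs.
Van der Zanden~\cite{Zan15} obtained hardness for graphs which are planar and of bounded bandwidth at the same time.
Banerjee and Hoang~\cite{BH24} did so with maximum degree three, for both jumping and sliding.
These results imply hardness for some constant treewidth, but do not specify the constant.
On trees, token sliding is solvable in polynomial time~\cite{BDO21}.

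The first explicit constants are due to Bousquet et al.~\cite{BDM25}: token sliding is PSPACE-complete for treewidth $12$ and for pathwidth $18$.
They asked for an explicit bandwidth bound for sliding, and for an explicit treewidth or pathwidth bound for jumping.
Recently, Abbas et al.~\cite{AHMS26} proved that independent set reconfiguration is NP-hard for treewidth four.
Together with the reduction from vertex covers in~\cite{HIM16}, this gives NP-hardness of {\sc DSR} for treewidth four.

\subsection{Our contribution}

We prove that all three problems are PSPACE-complete on series-parallel graphs of maximum degree three and bandwidth at most $15$ (Theorem~\ref{the:main}).
Series-parallel graphs are planar and have treewidth at most two, so the treewidth bound is optimal unless $\mathrm{P}=\mathrm{PSPACE}$.
The theorem also answers the two questions of Bousquet et al.\ mentioned above.

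We first show that a puzzle about moving heads on binary tapes is PSPACE-hard.
Tapes with heads also appear in~\cite{BDM25}, under a different rule.
Our hardness proof passes through a subset sum problem, with an encoding in the spirit of Cardinal et al.~\cite{CDE20}.

We then give a general scheme for communication across separators of size two.
As in the standard dynamic program~\cite{TP97}, a separator vertex is chosen, dominated, or not yet dominated.
We weight these cases by $1$, $-1$, and $0$, and each chosen inner vertex by $3$.
A side of the separator then has up to three kinds of optimal partial solutions, which serve as messages.
With these messages we build stacks, and two stacks make a tape.

A star indicates that the proof of a lemma is given in the appendix.

\section{Preliminaries}

\subsubsection{Graph notation.}
We write $N[v]$ for the closed neighborhood of a vertex $v$.
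A graph with two terminals is {\em series-parallel} if it is built from single edges by series and parallel compositions.
The {\em bandwidth} of a graph is the least $w$ for which the vertices can be numbered with distinct integers so that the numbers of adjacent vertices differ by at most $w$.
It is an upper bound on the pathwidth.
A {\em color} is an element of $\mathbb{Z}_3=\{0,1,2\}$, and $\equiv$ denotes congruence modulo three.

\subsubsection{Pieces and tight sets.}
A {\em piece} is a graph $H$ with two terminals $u,v$ and an integer $\beta(H)$, called its {\em base}.
Its {\em type} is $\beta(H) \bmod 3$.
A set $D\subseteq V(H)$ is {\em valid} if it dominates all non-terminals.
For a terminal $t$, let $\chi_t=1$ if $t\in D$, let $\chi_t=-1$ if $t\notin D$ and $t$ has a neighbor in $D$, and let $\chi_t=0$ otherwise.
The pair $(\chi_u,\chi_v)$ is the {\em signature} of $D$, and its {\em excess} is
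\[
 \ex_H(D)=3\,|D\setminus\{u,v\}|+\chi_u+\chi_v-\beta(H).
\]
When $H$ is part of a larger graph, these terms refer to $D\cap V(H)$ and are evaluated in $H$.
The piece is {\em proper} if all valid sets have nonnegative excess.
A valid set of excess zero is {\em tight}.
A tight set has {\em color} $c$ if
\[
 (\chi_u,\chi_v)\equiv(c,-c) \ \mbox{ (for type $0$)},\qquad
 (\chi_u,\chi_v)\equiv(1-c,1+c) \ \mbox{ (for type $2$)}.
\]

For a valid set of a proper piece of type $0$ or $2$, the {\em surplus} $\sur(D)=|D\setminus\{u,v\}|-\lfloor\beta(H)/3\rfloor$ is nonnegative.
On a proper piece of type $0$, a valid set $D$ {\em fits} the color $c$ if $\chi_u\equiv c+j$ for some $j$ with $0\le j\le \ex_H(D)$.
A set of excess at least two fits every color.
The remaining cases are as follows; the first three are the tight ones.
\begin{equation}\label{eq:fits}
\begin{array}{l|cccccc}
\mbox{surplus} & 0&0&0&0&0&1\\
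\mbox{signature} & \ (0,0)\ &\ (1,-1)\ &\ (-1,1)\ &\ (1,0)\ &\ (0,1)\ &\ (-1,-1)\\ \hline
\mbox{colors fitted } & 0&1&2&0,1&0,2&1,2
\end{array}
\end{equation}
Thus $D$ fits $1$ if and only if $\sur(D)\ge1$ or $u\in D$, and it fits $2$ if and only if $\sur(D)\ge 1$ or $v\in D$.

\subsubsection{Operations on pieces.}
The {\em extension} $H^+$ of $H$ at $u$ is obtained by attaching a pendant vertex $u^+$ to $u$, making $u^+$ a terminal in place of $u$, and increasing the base by one.
Extension at $v$ is symmetric.

\begin{lemma}\label{lem:ext}
For every valid set $D$ of $H^+$, there is an integer $r\ge0$ such that $\ex_{H^+}(D)=\ex_H(D)+r$ and $\chi_{u^+}\equiv\chi_u+1+r$.
A tight set of $H$ becomes a tight set of $H^+$ if we add $u^+$ to it exactly when $\chi_u=0$.
\end{lemma}

\begin{proof}
The difference of the excesses is $r=3[u\in D]+\chi_{u^+}-\chi_u-1$, where the bracket is $1$ if its condition holds and $0$ otherwise.
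This gives the congruence.
If $\chi_u=1$, then $r=1+\chi_{u^+}\ge0$.
If $\chi_u=0$, then validity forces $u^+\in D$, and $r=0$.
If $\chi_u=-1$, then $r=\chi_{u^+}\in\{0,1\}$.
In the first and third cases, $r=0$ when $u^+\notin D$.
\qed
\end{proof}

The {\em parallel composition} $X\parallel Y$ of two pieces identifies their corresponding terminals and adds their bases.

\begin{lemma}[*]\label{lem:par}
Let $X$ and $Y$ be proper pieces of type $0$, and let $T$ be a proper piece of type $2$.
Then $T\parallel Y$ and $X\parallel Y$ are proper, and their valid sets satisfy the following.
\begin{itemize}
\item[{\rm (a)}] A set which is tight with color $c$ on $T\parallel Y$ is tight with color $c$ on $T$. If $c\ne0$, it is also tight with color $0$ on $Y$.
\item[{\rm (b)}] A set which is tight with color $c$ on $X\parallel Y$ is tight with color $c$ on at least one of $X$ and $Y$, and on both if $c=0$.
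\item[{\rm (c)}] A set which fits $c\neq0$ on one of $X$ and $Y$, or fits $c=0$ on both, fits $c$ on $X\parallel Y$.
\end{itemize}
\end{lemma}

\section{PSPACE-completeness}\label{sec:hardness}

Our main result is the following.

\begin{theorem}\label{the:main}
{\sc DSR} is PSPACE-complete on series-parallel graphs of maximum degree three and bandwidth at most $15$, even if $D_s$ and $D_t$ are minimum dominating sets and $k=|D_s|+1$.
The token jumping and token sliding variants are PSPACE-complete on the same instances.
\end{theorem}

Together with the algorithm for forests~\cite{HIM16}, this settles every treewidth bound.

\begin{corollary}
On graphs of treewidth at most $w$, {\sc DSR} is solvable in linear time if $w\le1$ and is PSPACE-complete if $w\ge2$.
\end{corollary}

We reduce from a problem which we call {\sc head exchange}.
We are given $n\ge2$ nonempty words $W_1,\ldots,W_n$ over a two-letter alphabet, called {\em tapes}.
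Tape $i$ has a {\em head} at a position $h_i\in\{0,\ldots,|W_i|\}$, that is, just after its first $h_i$ letters.
A {\em move} advances one head over a letter, and moves another head back over an equal letter.
The question is whether given target positions can be reached from given source positions.

\begin{lemma}[*]\label{lem:heads}
{\sc Head exchange} is PSPACE-hard.
\end{lemma}

\begin{lemma}\label{lem:reduction}
From an instance of {\sc head exchange}, one can construct in polynomial time a series-parallel graph $G$ of maximum degree three and bandwidth at most $15$, and minimum dominating sets $D_s$ and $D_t$ of $G$, such that:
\begin{itemize}
\item[{\rm (i)}] if the instance is a $\YES$-instance, then $D_s$ and $D_t$ are connected by slides;
\item[{\rm (ii)}] if $D_s$ and $D_t$ are connected by jumps, then the instance is a $\YES$-instance.
\end{itemize}
\end{lemma}

These two lemmas imply Theorem~\ref{the:main}.
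Indeed, all three problems are in PSPACE by Savitch's theorem.
Every slide is a jump, so both token variants are hard.
With $k=|D_s|+1$, additions and deletions must alternate, because $D_s$ is minimum.
An addition followed by the deletion of another vertex is a jump, and every jump can be performed in this way.

It remains to prove Lemma~\ref{lem:reduction}, which we do in Sections~\ref{sec:scheme} and~\ref{sec:tapes}.

\section{General scheme for series-parallel gadgets}\label{sec:scheme}

In Section~\ref{sec:switch} we construct pieces which store one bit.
In Section~\ref{sec:network} we connect them along a tree and describe when a bit can change.

\subsection{Switches}\label{sec:switch}

There are three {\em switches}, one for each {\em label} $b\in\mathbb{Z}_3$ (see Fig.~\ref{fig:switch}).
Each is a piece of type $0$, and each of its valid sets $D$ has a {\em state} in $\{1,2\}$.
\begin{itemize}
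\item[-] Label $0$. Take a cycle $x_0x_1x_2x_3x_4x_5$ and a vertex $x'$ adjacent to $x_2$ and $x_3$.
The terminals are $u=x_0$ and $v=x_5$, and the base is $3$.
The state is $2$ if $x_2\in D$, and $1$ otherwise.
Let $I_1=\{x_0,x_3\}$ and $I_2=\{x_2,x_5\}$.
\item[-] Label $2$. Take the same seven-vertex graph and new terminals $u$ and $v$.
Add the paths $u\,z\,x_0$ and $u\,y_1y_2y_3w_0w_1w_2\,v$, the edge $x_5w_0$, a vertex $y'$ adjacent to $y_1$ and $y_2$, and a vertex $w'$ adjacent to $w_2$ and $v$.
The base is $12$.
The state is $1$ if $x_2\in D$, and $2$ otherwise.
Let $I_1=\{u,x_2,x_5,y_2,w_2\}$ and $I_2=\{x_0,x_3,w_0,y_1,v\}$.
\item[-] Label $1$. Take the switch of label $2$, exchange its terminals, and exchange the names of its states and of $I_1,I_2$.
\end{itemize}
In each case, $I_c$ is a tight set with color $c$ and state $c$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.15cm,y=0.9cm,every node/.style={circle,draw,inner sep=0pt,minimum size=5.2mm,font=\scriptsize}]
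\node[fill=black!20] (u) at (0,0) {$u$};
\node (z) at (1,0.7) {$z$};
\node (x0) at (2,0.7) {$x_0$};
\node (x1) at (1.6,1.5) {$x_1$};
\node[fill=black!20] (x2) at (2.2,2.2) {$x_2$};
\node (x3) at (3.2,2.2) {$x_3$};
\node (x4) at (3.8,1.5) {$x_4$};
\node[fill=black!20] (x5) at (3.4,0.7) {$x_5$};
\node (xe) at (2.7,1.45) {$x'$};
\node (y1) at (1,-0.9) {$y_1$};
\node[fill=black!20] (y2) at (2.2,-0.9) {$y_2$};
\node (y3) at (3.4,-0.9) {$y_3$};
\node (ye) at (1.6,-0.15) {$y'$};
\node (w0) at (4.4,0) {$w_0$};
\node (w1) at (5.4,0) {$w_1$};
\node[fill=black!20] (w2) at (6.4,0) {$w_2$};
\node (we) at (6.9,0.8) {$w'$};
\node (v) at (7.4,0) {$v$};
\draw[very thick] (x0)--(x1)--(x2)--(x3)--(x4)--(x5)--(x0) (x2)--(xe)--(x3);
\draw (u)--(z)--(x0) (x5)--(w0) (u)--(y1)--(y2)--(y3)--(w0)--(w1)--(w2)--(v) (y1)--(ye)--(y2) (w2)--(we)--(v);
\end{tikzpicture}
\caption{The switch of label $2$, with $I_1$ shaded. The thick edges form the switch of label $0$.}
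\label{fig:switch}
\end{figure}

\begin{lemma}[*]\label{lem:switch}
The switch of label $b$ has the following properties.
\begin{itemize}
\item[{\rm (a)}] It is proper, and every valid set fits its own state.
\item[{\rm (b)}] Let $D$ be a valid set of excess at most two containing $x_2$.
Suppose that $(D\setminus\{x_2\})\cup\{t\}$ is valid for some vertex $t$ at distance one or two from $x_2$.
Then $D$ has excess two, and its signature is congruent to $(1+b,1-b)$.
\end{itemize}
\end{lemma}

\subsection{Networks}\label{sec:network}

A {\em network} is a tree whose nodes are {\em leaves} and {\em junctions} of degree three.
We call its edges {\em links}.
Every leaf carries a switch.
Every node $p$ has an {\em offset} $\nu(p)\in\mathbb{Z}_3$ and a distinguished incident link, its {\em trunk}.
The other two links at a junction are its {\em branches}.

The graph $G$ of the network has two vertices $u_p,v_p$ for each node $p$.
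For a leaf, they are the terminals of a copy of its switch.
Each link $pq$ is replaced by two paths of positive length according to the following table, where $\delta=\nu(p)-\nu(q)$.
\[
\begin{array}{l|l|l}
\mbox{role of the link at $p$, $q$ } & \mbox{ ends of the two paths } & \mbox{ lengths modulo three}\\ \hline
\mbox{trunk, branch} & \ u_p,u_q\ \mbox{ and }\ v_p,v_q & \ \delta\ \mbox{ and }\ {-\delta}\\
\mbox{trunk, trunk} & \ u_p,v_q\ \mbox{ and }\ v_p,u_q & \ 1+\delta\ \mbox{ and }\ 1-\delta\\
\mbox{branch, branch} & \ u_p,v_q\ \mbox{ and }\ v_p,u_q & \ {-1}-\delta\ \mbox{ and }\ {-1}+\delta
\end{array}
\]

For a link $\lambda$ at $p$, we split $G$ into two pieces with terminals $u_p,v_p$.
The piece $B(p,\lambda)$ consists of the paths of $\lambda$ and everything beyond them, and $A(p,\lambda)$ is the rest.
The base of such a piece is the sum of the bases of its switches plus the number of its edges on link paths.
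For $\lambda=pq$, the piece $B(q,\lambda)$ arises from $A(p,\lambda)$ by extensions, with the terminals exchanged in the last two rows of the table.
Moreover, $A(p,\lambda)$ is either a switch or the parallel composition of the other two pieces $B(p,\cdot)$.

By induction, all these pieces are proper and series-parallel.
By the same induction, the types of $A(p,\lambda)$ and $B(p,\lambda)$ are $0$ and $2$ if $\lambda$ is the trunk of $p$, and $2$ and $0$ otherwise.
The graph $G=A(p,\lambda)\parallel B(p,\lambda)$ is series-parallel, and its maximum degree is three.

{\em From now on, we add $\nu(p)$ to all colors, states, and labels which refer to pieces with terminals $u_p,v_p$.}
At a junction $p$, the role of $0$ in Lemma~\ref{lem:par} is then played by $\nu(p)$, which we call the {\em neutral} color of $p$.
A leaf can have any two colors as its states and any color as its label, if we take the color which is not a state as its offset.

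\begin{lemma}\label{lem:link}
Let $\lambda=pq$ be a link.
A set which is tight on $B(q,\lambda)$ is tight with the same color on $A(p,\lambda)$.
If $\lambda$ is the trunk of $p$ and a branch of $q$, then a valid set of $B(q,\lambda)$ which fits $c$ on $A(p,\lambda)$ also fits $c$ on $B(q,\lambda)$.
\end{lemma}

\begin{proof}
For a tight set, $r=0$ in every application of Lemma~\ref{lem:ext}.
So each entry of the signature increases, modulo three, by the length of its path.
With $c'=c+\delta$, the three rows of the table map
\[
(c,-c)\mapsto(c',-c'),\qquad (c,-c)\mapsto(1-c',1+c'),\qquad (1-c,1+c)\mapsto(c',-c').
\]
The first row, read from $q$ to $p$, maps $(1-c',1+c')$ to $(1-c,1+c)$, and the other rows are symmetric in $p$ and $q$.
Since $c+\nu(p)=c'+\nu(q)$, the first claim follows.
The second claim holds because any additional shift $r$ of $\chi_u$ increases the excess by $r$.
\qed
\end{proof}

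Let $A=A(p,\lambda)$ and $B=B(p,\lambda)$.
The number $\beta=\beta(A)+\beta(B)$ does not depend on $p$ or $\lambda$, and $\beta\equiv2$.
Put $\gamma=(\beta+4)/3$.
Every dominating set $D$ of $G$ is valid on $A$ and on $B$, and
\begin{equation}\label{eq:count}
3|D|=\beta+\ex_A(D)+\ex_B(D)+\sum_{t\in\{u_p,v_p\}}\bigl(3[t\in D]-\chi^A_t-\chi^B_t\bigr).
\end{equation}
Both terms of the sum are at least one, because both terminals are dominated.
Hence $|D|\ge\gamma$.

We say that $D$ {\em sends} $c$ from $p$ to $q$, or that $q$ {\em receives} $c$ from $p$, if $D$ is tight with color $c$ on $B(q,pq)$.
A {\em flip} is a change of the state of a leaf.
The next lemma gives necessary conditions for a flip.

\begin{lemma}\label{lem:necessary}
The following hold for dominating sets of size $\gamma$.
\begin{itemize}
\item[{\rm (a)}] A jump flips at most one leaf. If it flips a leaf of label $b$, then the set before the jump or the set after it sends $b$ to that leaf.
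\item[{\rm (b)}] A junction which sends $c$ along a branch receives $c$ along its trunk. If $c$ is not neutral, it also receives its neutral color along the other branch.
\item[{\rm (c)}] A junction which sends $c$ along its trunk receives $c$ along at least one branch, and along both if $c$ is neutral.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (b) and (c) follow from Lemmas~\ref{lem:par} and~\ref{lem:link}.
For (a), let $D$ be the one of the two sets which contains the vertex $x_2$ of a flipped leaf $p$, and let $(D\setminus\{x_2\})\cup\{t\}$ be the other.
As $D$ is minimum, $t$ is within distance two of $x_2$.
So $t$ belongs to the same switch $A$, and no other leaf is flipped.
Eq.~(\ref{eq:count}) gives $\ex_A(D)\le2$.
By Lemma~\ref{lem:switch}(b), this excess is two and the signature on $A$ is congruent to $(1+b',1-b')$, where $b'=b-\nu(p)$.
Eq.~(\ref{eq:count}) now forces $\ex_B(D)=0$ and $\chi^A+\chi^B\equiv-1$ at both terminals.
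Hence the signature on $B$ is congruent to $(1-b',1+b')$, as required.
\qed
\end{proof}

For a sufficient condition, fix an assignment $\sigma$ of states to the leaves, and define {\em signals} recursively.
A leaf signals its state along its link.
A junction which gets its neutral color as the signal along one branch relays signals, in both directions, between its trunk and its other branch.
All other signals are undefined.
A link is {\em live} if its signals in both directions are defined.

With a signal $c$ from $p$ to $q$ we associate tight sets of color $c$ on $A(p,pq)$ and on $B(q,pq)$.
At a leaf we start with $I_1$ or $I_2$, and along a link we extend by Lemma~\ref{lem:ext}.
At a junction we take the union of the two incoming sets.
The neutral one has signature $(0,0)$ and the terminals are nonadjacent, so the union is tight with the color of the other set.

A live link $\lambda$ at $p$ thus has tight sets on both $A(p,\lambda)$ and $B(p,\lambda)$.
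Take their union, and add each terminal at which both signatures are $0$.
We call the result a {\em standard set} of $\sigma$.
It dominates $G$ and gives the leaves the states $\sigma$.

\begin{lemma}\label{lem:sufficient}
All standard sets of $\sigma$ have size $\gamma$ and are connected by slides.
If a leaf gets its own label as a signal, then they are also connected by slides to the standard sets of the assignment obtained by flipping that leaf.
\end{lemma}

\begin{proof}
Eq.~(\ref{eq:count}) holds for a standard set if we use the excesses and signatures of the two tight sets which define it.
Each term of the sum is then $1$, $2$, or $3$.
Since $\beta\equiv2$, the sum is $4$, and the size is $\gamma$.

The same construction and count apply when $G$ is split at any two vertices, one on each path of a live link.
Moving one of these vertices along an edge changes the resulting set only at the ends of that edge.
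The size stays $\gamma$, so any change is a slide.
Hence the standard sets at the two ends of a live link are connected by slides.

Two live links at a junction give the same standard set there: it consists of the three incoming tight sets and the terminals at which all three signatures are $0$.
Moreover, a signal is defined only if all signals directed towards it from behind are defined.
So every link between two live links is live, and the first claim follows.

For the second claim, consider the standard set at the leaf.
The tight set outside the switch does not depend on the state of the leaf.
Subtract the offset again.
For label $0$, that set contains both terminals, and we slide between $x_2$ and $x_3$.
For label $2$, it has signature $(-1,0)$, so it contains no terminal and dominates $u$.
The slides
\[
u\to z,\quad z\to x_0,\quad x_2\to x_3,\quad x_5\to w_0,\quad y_2\to y_1,\quad w_2\to v
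\]
lead from $I_1$ to $I_2$, and every intermediate set dominates all vertices of the switch other than $u$.
Label $1$ is symmetric, and all slides can be reversed.
\qed
\end{proof}

\section{Simulating the tapes}\label{sec:tapes}

In this section, we apply the scheme to prove Lemma~\ref{lem:reduction}.

\subsection{Stacks}

An {\em arc} $(c,d;b)$ leads from a color $c$ to a color $d\ne c$ and has label $b$.
Consider a sequence of arcs $(c_j,d_j;b_j)$, $1\le j\le m$, such that
\begin{equation}\label{eq:arcs}
b_j\ne c_j\ \mbox{ for all } j\ge2,\qquad\mbox{and}\qquad b_j\ne b_l\ \mbox{ whenever } d_j=c_l.
\end{equation}
Let $\ell_j$ be a leaf with label $b_j$ and states $c_j$ ({\em off}) and $d_j$ ({\em on}).
Let $H_1$ consist of $\ell_1$, which is its top node.
For $j\ge2$, the top node of $H_j$ is a new junction with neutral color $c_j$.
Its branches are the trunk of $\ell_j$ and the trunk of the top node of $H_{j-1}$.
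We call $H_m$ the {\em stack} of the sequence, and attach it to the rest of a network by the trunk of its top node.

The {\em color} $\overline{H}$ of a stack $H$ is $d_j$ for the largest $j$ such that $\ell_j$ is on, and $c_1$ if all leaves are off.
The stack is {\em at level $h$} if its first $h$ arcs form a walk and exactly its first $h$ leaves are on.

\begin{lemma}\label{lem:stackcolor}
A stack $H$ can send no color other than $\overline H$.
If $H$ is attached to a branch of a junction for which $\overline H$ is not neutral, then that junction can send no color other than $\overline H$ along its trunk.
\end{lemma}

\begin{proof}
Every dominating set fits $\overline{H_j}$ on the piece formed by $H_j$.
This follows by induction on $j$ from Lemmas~\ref{lem:switch}(a), \ref{lem:link}, and~\ref{lem:par}(c).
In the situation of the second claim, the last two lemmas show that the set also fits $\overline H$ on the parallel composition of the two branches.
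By (\ref{eq:fits}), a tight set fits only its own color.
\qed
\end{proof}

A leaf may sometimes be flipped while a leaf above it is on.
The next lemma shows that such flips cannot corrupt the stack.
In its walks, equal triples count as the same arc.

\begin{lemma}\label{lem:content}
Consider a sequence of jumps through dominating sets of size $\gamma$, at the start of which a stack $H$ is at some level.
At each moment, one can assign to $H$ a walk along its arcs from $c_1$ to $\overline H$, called its {\em content}, such that:
\begin{itemize}
\item[{\rm (a)}] the content changes only by flips in $H$, and a flip of label $b$ can change it only by appending or deleting a last arc of label $b$;
\item[{\rm (b)}] whenever $H$ is at level $h$, its content consists of its first $h$ arcs.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\ell_j$ is flipped.
By Lemma~\ref{lem:necessary}(a) and (b), the color $b_j$ is sent into the stack and all the way down to $\ell_j$.
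Lemmas~\ref{lem:necessary}(b) and~\ref{lem:stackcolor} then give two facts.
First, if $j\ge2$, then $\overline{H_{j-1}}=c_j$, because $b_j\ne c_j$.
Second, if $\ell_l$ is on for some $l>j$, then $b_j=c_l$.

We define the content $\omega_j$ of $H_j$ by induction.
The walk $\omega_1$ is the first arc if $\ell_1$ is on, and is empty otherwise.
For $j\ge2$, put $\omega_j=\omega_{j-1}$ while $\ell_j$ is off.
Now consider a maximal period during which $\ell_j$ is on, and let $\omega$ be the value of $\omega_{j-1}$ at its beginning.
This walk ends in $c_j$, by the first fact or by the assumption on the start.
During the period, let $\omega_j$ be $\omega$ followed by the $j$-th arc.

By the second fact, only arcs of label $c_j$ are appended to or deleted from $\omega_{j-1}$ during the period.
By (\ref{eq:arcs}), no two such arcs are consecutive in a walk.
So the values of $\omega_{j-1}$ lie among one fixed walk and its extensions by a single arc of label $c_j$.
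These walks end in pairwise different colors.
Therefore, $\omega_{j-1}=\omega$ whenever $\overline{H_{j-1}}=c_j$.
This applies when $\ell_j$ is turned off, which gives (a), and when $H_j$ is at level $j$, which gives (b).
\qed
\end{proof}

\subsection{Construction}

Let $W_1,\ldots,W_n$ be the tapes, and name the two letters $0$ and $2$.
We use the following stacks, all of which satisfy (\ref{eq:arcs}).
\begin{itemize}
\item[-] The stack $P_i$ has the arcs $(0,1;1),(1,0;c)$ for each letter $c$ of $W_i$, taken from left to right. It stores the prefix before the head.
\item[-] The stack $S_i$ has the arcs $(1,c;2),(c,1;1)$ for each letter $c$ of $W_i$, taken from right to left. It stores the suffix after the head.
\item[-] The stack $Z$ has the two arcs $(0,2;0),(0,2;2)$. It stores one letter during a move.
\end{itemize}
For each $i$, take a junction $J_i$ with neutral color $0$.
Attach $S_i$ to its trunk and $P_i$ to one of its branches.
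The remaining branches are connected by a {\em hub} of junctions $K_2,\ldots,K_n$ with neutral color $1$.
One branch of $K_i$ is the remaining branch of $J_i$.
The other is the trunk of $K_{i-1}$ if $i\ge3$, and the remaining branch of $J_1$ if $i=2$.
Finally, attach $Z$ to the trunk of $K_n$.
Let $G$ be the graph of this network.

\begin{lemma}[*]\label{lem:bandwidth}
The lengths of the link paths can be chosen in polynomial time so that $G$ has polynomial size and bandwidth at most $15$.
\end{lemma}

We represent head positions $h_1,\ldots,h_n$ by putting $P_i$ at level $2h_i$, $S_i$ at level $2(|W_i|-h_i)$, and $Z$ at level $0$.
By the definition of signals, a stack at some level signals its color.
Hence each $J_i$ signals $1$ to the hub, and the link between $K_n$ and $Z$ is live.
Let $D_s$ and $D_t$ be standard sets representing the source and target positions.
They are minimum dominating sets by Lemma~\ref{lem:sufficient}, and are computable in polynomial time.

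\subsection{Correctness}

\subsubsection{Proof of Lemma~\ref{lem:reduction}(i).}
At level $h$, the stacks $P_i$ and $S_i$ relay an incoming signal to their leaves $\ell_h$ and $\ell_{h+1}$, when these exist.
The junction of $Z$ relays signals to and from either leaf while the other is off.
The hub relays signals between $J_i$ and $Z$ as long as all other junctions $J_j$ signal $1$.

To advance head $i$ over a letter $c$, perform the following flips.
\[
\begin{array}{c|l|c}
\mbox{step } & \mbox{ flip} & \ (\overline{P_i},\overline{S_i},\overline Z)\mbox{ afterwards}\\ \hline
1 & \mbox{ turn on the next leaf $(0,1;1)$ of $P_i$} & (1,1,0)\\
2 & \mbox{ turn off the last on leaf $(c,1;1)$ of $S_i$ } & (1,c,0)\\
3 & \mbox{ turn on the next leaf $(1,0;c)$ of $P_i$} & (0,c,0)\\
4 & \mbox{ turn on the leaf $(0,2;c)$ of $Z$} & (0,c,2)\\
5 & \mbox{ turn off the last on leaf $(1,c;2)$ of $S_i$} & (0,1,2)
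\end{array}
\]
Initially the triple is $(0,1,0)$.
In steps 1--3, $J_i$ gets $0$ from the hub and relays between $P_i$ and $S_i$.
In steps 4 and 5, it gets $0$ from $P_i$ and relays between $S_i$ and the hub.
So each flipped leaf gets its own label as a signal.
The same five flips, performed backwards on another tape, move its head back over $c$ and return $Z$ to level $0$.
By Lemma~\ref{lem:sufficient}, every move can therefore be performed by slides.
\qed

\subsubsection{Proof of Lemma~\ref{lem:reduction}(ii).}
Consider a sequence of jumps from $D_s$ to $D_t$.
Call tape $i$ {\em idle} if $(\overline{P_i},\overline{S_i})=(0,1)$, and {\em busy} otherwise.
We first derive rules for flips from Lemmas~\ref{lem:necessary} and~\ref{lem:stackcolor}.

Suppose that the hub sends $c$ to $J_i$.
Applying Lemma~\ref{lem:necessary}(b) along the path to $Z$, we see that $Z$ sends $c$, so $c=\overline Z\ne1$.
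Hence every hub junction on this path receives $1$ along its other branch.
By Lemma~\ref{lem:necessary}(c), every $J_j$ with $j\ne i$ sends $1$ to the hub.
It therefore receives $1$ from $S_j$ and $0$ from $P_j$.
In short, {\em $c=\overline Z$ and all other tapes are idle}.

A flip of label $b$ requires that $b$ is sent into its stack.
This gives the following rules.
\begin{itemize}
\item[(P)] For a flip in $P_i$, we have $\overline{S_i}=b$. If $b\ne0$, then $\overline Z=0$ and all other tapes are idle.
\item[(S)] For a flip in $S_i$ with $b=1$, we have $\overline{P_i}=1$. For one with $b=2$, we have $\overline{P_i}=0$ and $\overline Z=2$, and all other tapes are idle.
\item[(Z)] For a flip in $Z$, some tape $i$ has $\overline{S_i}=b$. If $b=2$, this tape also has $\overline{P_i}=0$.
\end{itemize}
Indeed, (P) follows from Lemma~\ref{lem:necessary}(b) at $J_i$.
In (S), the junction $J_i$ sends $b\in\{1,2\}$ along its trunk.
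If $\overline{P_i}=1$, then $b=1$ by Lemma~\ref{lem:stackcolor}.
If $\overline{P_i}=0$, then $J_i$ must receive $b$ from the hub, and so $b=\overline Z=2$.
In (Z), some $J_i$ sends $b$ to the hub by Lemma~\ref{lem:necessary}(c), and we apply Lemma~\ref{lem:necessary}(b) to it.

By (P) and (S), a flip in an idle tape requires all other tapes to be idle.
Thus at most one tape is busy at any moment.

We now read words from the contents given by Lemma~\ref{lem:content}.
The content of $P_i$ consists of the pairs of arcs for some word $\pi_i$, followed by $(0,1;1)$ if $\overline{P_i}=1$.
The content of $S_i$ consists of the pairs of arcs for the reverse of some word $\rho_i$, followed by $(1,c;2)$ if $\overline{S_i}=c\ne1$.
Put $\rho_i^+=c\rho_i$ in the latter case, and $\rho_i^+=\rho_i$ otherwise.
The content of $Z$ has at most one arc.
Let $\zeta$ be the label of this arc, or the empty word if there is none.

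Our first invariant is
\begin{equation}\label{eq:word}
W_i=\pi_i\rho_i\ \mbox{ if }\overline{P_i}=0,\qquad W_i=\pi_i\rho_i^+\ \mbox{ if }\overline{P_i}=1.
\end{equation}
It holds initially, and we need only check flips which change a content.
A flip of label $1$ in $P_i$ preserves $\pi_i$, and $\rho_i=\rho_i^+$ by (P).
A flip of label $c\neq1$ in $P_i$ exchanges values $(\pi,1)$ and $(\pi c,0)$ of $(\pi_i,\overline{P_i})$, and $\rho_i^+=c\rho_i$ by (P).
A flip in $S_i$ preserves $\rho_i^+$ if its label is $1$ and preserves $\rho_i$ if its label is $2$, which suffices by (S).

For the second invariant, let $\#(W)\in\mathbb Z^2$ count the two letters in a word $W$.
Let $\kappa$ be the empty word, unless $\overline Z=2$ and some tape $i$ is busy.
In that case, let $\kappa$ be the letter $\overline{S_i}$ if $\overline{P_i}=0$, and the letter $0$ if $\overline{P_i}=1$.
We claim that
\begin{equation}\label{eq:letters}
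\#(\rho_1^+)+\cdots+\#(\rho_n^+)+\#(\zeta)-\#(\kappa)
\end{equation}
is constant.
Again we check the flips which change a content.
\begin{itemize}
\item[-] A flip in $P_i$ could affect only $\kappa$. By (P), either $\overline Z=0$, or $\overline{S_i}=0$ before and after the flip. So $\kappa$ is unchanged.
\item[-] A flip of label $1$ in $S_i$ preserves $\rho_i^+$. It preserves $\kappa$ because $\overline{P_i}=1$.
\item[-] A flip of label $2$ in $S_i$ has $\overline{P_i}=0$ and $\overline Z=2$. So $\rho_i^+$ and $\kappa$ gain or lose the same letter.
\item[-] A flip of label $b$ in $Z$ makes $\zeta$ gain or lose the letter $b$. By (Z), so does $\kappa$.
\end{itemize}

Finally, consider two consecutive moments at which all tapes are idle.
At both, $\kappa$ is empty, and (\ref{eq:word}) defines head positions $h_i=|\pi_i|$.
At most one head position differs between them.
By (\ref{eq:letters}), there are three possibilities:
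nothing changes; one head advances over a letter $c$ and $\zeta$ changes from empty to $c$; or one head moves back over $c$ and $\zeta$ changes from $c$ to empty.
So the changes come in pairs, an advance followed by a retreat over an equal letter.
Each pair either cancels or is a move of {\sc head exchange}.
By Lemma~\ref{lem:content}(b), these moves lead from the source positions to the target positions.
\qed

\medskip
This completes the proof of Lemma~\ref{lem:reduction}, and hence of Theorem~\ref{the:main}.

\section{Concluding remarks}

We have shown that the complexity of {\sc dominating set reconfiguration} jumps from linear time to PSPACE-completeness between treewidth one and treewidth two.
The hardness holds under all three standard reconfiguration rules.

Our graphs contain a $K_{2,3}$ minor at every junction, so the outerplanar case raised in~\cite{BDM25} remains open.
We do not claim that the bandwidth bound $15$ is optimal, and the exact thresholds for bandwidth and pathwidth remain to be found.
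Our scheme uses all three ways in which a dominating set can treat a separator vertex.
It therefore does not settle independent set reconfiguration for treewidth two, which is conjectured to be solvable in polynomial time (see~\cite{AHMS26}).

\begin{thebibliography}{10}

\bibitem{AHMS26}
H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim.
Independent set reconfiguration is hard at treewidth four.
arXiv:2611.20205, 2026.

\bibitem{BH24}
N.~Banerjee and D.~A. Hoang.
The complexity of distance-$r$ dominating set reconfiguration.
In {\em Proc. COCOON 2024}. Full version: arXiv:2310.00241.

\bibitem{BDO21}
M.~Bonamy, P.~Dorbec, and P.~Ouvrard.
Dominating sets reconfiguration under token sliding.
{\em Discrete Applied Mathematics}, 301:6--18, 2021.

\bibitem{BDM25}
N.~Bousquet, Q.~Deschamps, A.~Mary, A.~E. Mouawad, and T.~Pierron.
The tape reconfiguration problem and its consequences for dominating set reconfiguration.
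In {\em Proc. ESA 2025}, LIPIcs 351, article 29. arXiv:2505.00988.

\bibitem{CDE20}
J.~Cardinal, E.~D. Demaine, D.~Eppstein, R.~A. Hearn, and A.~Winslow.
Reconfiguration of satisfying assignments and subset sums: easy to find, hard to connect.
{\em Theoretical Computer Science}, 806:332--343, 2020.

\bibitem{HIM16}
A.~Haddadan, T.~Ito, A.~E. Mouawad, N.~Nishimura, H.~Ono, A.~Suzuki, and Y.~Tebbal.
The complexity of dominating set reconfiguration.
{\em Theoretical Computer Science}, 651:37--49, 2016. arXiv:1503.00833.

\bibitem{IDH11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
{\em Theoretical Computer Science}, 412:1054--1065, 2011.

\bibitem{TP97}
J.~A. Telle and A.~Proskurowski.
Algorithms for vertex partitioning problems on partial $k$-trees.
{\em SIAM Journal on Discrete Mathematics}, 10:529--550, 1997.

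\bibitem{Zan15}
T.~C. van~der Zanden.
Parameterized complexity of graph constraint logic.
In {\em Proc. IPEC 2015}. arXiv:1509.02683.

\bibitem{Wro18}
M.~Wrochna.
Reconfiguration in bounded bandwidth and tree-depth.
{\em Journal of Computer and System Sciences}, 93:1--10, 2018.

\end{thebibliography}

\newpage
\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Details on pieces and switches}

\subsubsection{Proof of Lemma~\ref{lem:par}.}
Surpluses add in both compositions.
The excess is $3\sur(D)+\chi_u+\chi_v$ for type $0$, and two less than this for type $2$.
On a proper piece, a valid set of surplus zero thus has the following properties.
For type $2$, it contains both terminals.
For type $0$, it has signature $(0,0)$ if it contains no terminal.

Consider $T\parallel Y$.
If the total surplus is at least two, the excess is at least two.
If the surplus on $T$ is zero, then both terminals are in $D$, the set is tight with color $0$ on $T$, and the total excess is three times the surplus on $Y$.
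When this is zero, the color on $T\parallel Y$ is $0$.
In the remaining case, the surpluses on $T$ and $Y$ are one and zero.
If $D$ contains a terminal, the excess is at least one.
Otherwise $D$ is tight with color $0$ on $Y$, and has the same signature and excess on $T\parallel Y$ as on $T$.
This proves properness and (a).

Consider $X\parallel Y$.
If the total surplus is positive, so is the excess.
Let both surpluses be zero.
If $D$ contains no terminal, it is tight with color $0$ on $X$, $Y$, and $X\parallel Y$.
If it contains both, the excess is two.
If it contains exactly one, the excess is zero or one.
It is zero exactly when the other terminal is dominated in $X$ or in $Y$, and then $D$ is tight with the same color on that piece.
This proves properness and (b).

For $c\ne0$, part (c) follows from the sentence after (\ref{eq:fits}).
Suppose that $D$ does not fit $0$ on $X\parallel Y$.
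By (\ref{eq:fits}), either it is tight with a nonzero color, or it has surplus one and signature $(-1,-1)$.
In the first case, the same is true on $X$ or $Y$ by (b).
In the second, the piece of surplus zero has signature $(0,0)$, so the other has surplus one and signature $(-1,-1)$.
In both cases $D$ fails to fit $0$ on one of the pieces.
\qed

\subsubsection{Proof of Lemma~\ref{lem:switch}.}
By symmetry, we consider only labels $0$ and $2$.
For (a), it suffices to show that the surplus is nonnegative, and that a valid set of surplus zero contains $u$ in state $1$ and $v$ in state $2$.
For (b), note that a set of excess at most two has surplus at most one.
If its surplus is one, then it contains no terminal and dominates at least one.

\medskip\noindent
{\bf Label $0$.}
Every valid set meets $N[x']=\{x',x_2,x_3\}$, so the surplus is nonnegative.
Suppose that it is zero.
If $x_2\in D$, then $x_5\in D$ is needed to dominate $x_4$.
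If $x_2\notin D$, then $x_0\in D$ is needed to dominate $x_1$.
This proves (a).

For (b), let $D'=(D\setminus\{x_2\})\cup\{t\}$.
If $D$ has surplus zero, then $t\in\{x',x_3\}$.
We have just seen that $x_5\in D$ and $x_0\in D'$.
So $D$ has signature $(1,1)$ and excess two.
If $D$ has surplus one, it must dominate $x_4$ and a terminal, so $D=\{x_2,x_4\}$.
Again $t\in\{x',x_3\}$, and now $D'$ does not dominate $x_1$, a contradiction.

\medskip\noindent
{\bf Label $2$.}
Every valid set meets the four disjoint sets of non-terminals
\begin{gather*}
N[x']=\{x',x_2,x_3\},\qquad N[y']=\{y',y_1,y_2\},\\
N[w_1]=\{w_0,w_1,w_2\},\qquad N[x_0]=\{z,x_0,x_1,x_5\}.
\end{gather*}
So the surplus is nonnegative.
If it is zero, then $D$ has exactly one vertex in each of these sets and no other non-terminal.
If $x_2\in D$, then dominating $x_4$ forces $x_5\in D$, and dominating $z$ then forces $u\in D$.
If $x_2,v\notin D$, then dominating $w'$ forces $w_2\in D$, and dominating $w_0$ then forces $x_5\in D$.
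This leaves $x_1$ undominated, a contradiction.
So (a) holds.

For (b), suppose first that $D$ has surplus zero.
Then $x_5\in D$, hence $x_0,x_1\notin D$, and $t\in\{x',x_3\}$.
So $D'$ does not dominate $x_1$, a contradiction.
Thus $D$ has five vertices, none of them a terminal.
It has exactly one in each of the disjoint sets
\[
N[x'],\qquad N[y'],\qquad \{w',w_2\},\qquad \{z,x_0\},\qquad N[w_0]=\{w_0,w_1,x_5,y_3\},
\]
since it dominates $x'$, $y'$, $w'$, $z$, and $w_0$.
In particular, $x_1,x_3,x_4\notin D$ and $t\in\{x',x_3\}$.
Dominating $x_4$ forces $x_5\in D$.
Dominating $y_3$ and $w_1$ then forces $y_2,w_2\in D$.
Since $D'$ dominates $x_1$, we also have $x_0\in D$.
Therefore $D=\{x_0,x_2,x_5,y_2,w_2\}$.
Its excess is two and its signature is $(0,-1)\equiv(1+2,1-2)$.
\qed

\subsection{Details on head exchange}

We prove Lemma~\ref{lem:heads} through an intermediate problem.
An instance of {\sc allowed sums} consists of items with positive integer sizes $a_i$, a set $L$ of nonnegative integers, and item sets $A_s,A_t$ whose total sizes $a(A_s),a(A_t)$ lie in $L$.
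All numbers are written in unary.
The question is whether $A_s$ can be turned into $A_t$ by adding and removing single items, with the total size always in $L$.

\begin{lemma}\label{lem:sums}
{\sc Allowed sums} is PSPACE-hard.
\end{lemma}

\begin{proof}
The following problem is PSPACE-complete~\cite{IDH11,Zan15}.
Given a graph $(V,E)$ of maximum degree three, an integer $h\ge0$, and two independent sets of size at least $h$, decide whether they are connected by additions and deletions of single vertices through independent sets of size at least $h$.

Choose positive integers $w_e$, $e\in E$, such that $\sum_e\lambda_ew_e\ne0$ for every nonzero integer vector $\lambda$ with $\|\lambda\|_1\le9$.
This can be done greedily in polynomial time with polynomially bounded values, since each new number has to avoid at most $(2|E|+1)^9$ values.
Let $Q=1+3\sum_ew_e$.
The items are the edges and the vertices, with sizes $a_e=w_e$ and $a_v=Q+\sum_{e\ni v}w_e$.
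Let
\[
L=\Bigl\{\,jQ+\sum_{e\in E\setminus F}w_e\ :\ h\le j\le|V|,\ F\subseteq E,\ |F|\le3\Bigr\}.
\]
For an item set $A$, let $\mu_e$ count the members of $A$ among $e$ and its two ends.
Then $a(A)=|A\cap V|\,Q+\sum_e\mu_ew_e$, and the last sum is less than $Q$.
Call $A$ {\em good} if $|A\cap V|\ge h$, all $\mu_e$ are at most one, and at most three of them are zero.
A good set has its total size in $L$, and its vertices are independent.

Represent an independent set by its vertices together with all edges which have no end in it.
This defines $A_s$ and $A_t$.
To add a vertex, remove its incident edges one by one and then add the vertex.
Deletions are the reverse, and all sets on the way are good.

Conversely, let $A$ be good, let $A'$ differ from it in one item, and suppose that $a(A')=jQ+\sum_{e\notin F}w_e\in L$.
Then $|A'\cap V|=j\ge h$.
The vector $\mu$ of $A'$ differs from the indicator vector of $E\setminus F$ by a vector $\lambda$ with $\|\lambda\|_1\le3+3+3$ and $\sum_e\lambda_ew_e=0$.
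So $\lambda=0$, and $A'$ is good.
Hence every allowed sequence from $A_s$ consists of good sets, and restricting it to $V$ solves the independent set instance.
\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:heads}.}
Take an instance of {\sc allowed sums} and multiply all its numbers by $16$.
Call the two letters {\em up} and {\em down}.
The {\em height} of a position on a tape is the number of ups minus the number of downs before it, so a tape is determined by its heights.
We use the following {\em main tapes}.
\begin{itemize}
\item[-] Item $i$ has a tape of length $a_i$ with heights
\[
0,1,2,3,4,3,2,\ \ 1,2,1,\ldots,2,1,\ \ 2,3,4,3,2,1,0.
\]
Its {\em peaks} are the positions $4$ and $a_i-4$.
\item[-] Let $M=4+\max L$. The {\em control tape} has positions $0,\ldots,M-\min L+4$.
Its height is $0$ at the positions $M-l\pm4$ with $l\in L$.
It is $1$ at all odd positions, and $2$ at the remaining ones.
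\end{itemize}
There are also two {\em reserve tapes}, one with four ups and one with four downs.

Let $X\ge0$ be the sum of the heights of the main heads, and let $Y$ be the sum of their positions minus $M$.
These two numbers have the same parity.
We place the reserve heads at $2-(Y+X)/2$ and $2-(Y-X)/2$, respectively.
A move preserves the total number of ups before the heads, and likewise of downs, so these formulas remain true.
Both values lie in $\{0,\ldots,4\}$ if and only if
\begin{equation}\label{eq:diamond}
X+|Y|\le4.
\end{equation}
Thus (\ref{eq:diamond}) always holds.
Conversely, any single step of one main head which preserves (\ref{eq:diamond}) can be made as a move together with a reserve head.

Represent an item set $A$ with $a(A)\in L$ by putting the heads of its items at their right ends, the other item heads at their left ends, and the control head at $M-a(A)$.
Then $X=2$ and $Y=0$.
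The source and target positions represent $A_s$ and $A_t$.

Suppose that $i\notin A$ and that both $l=a(A)$ and $l'=l+a_i$ are in $L$.
We add item $i$ as follows.
\begin{itemize}
\item[(1)] Move the control head back four steps, to the position $M-l-4$ of height $0$. Advance head $i$ seven steps. Move the control head back three steps.
\item[(2)] Alternately advance head $i$ and move the control head back, until head $i$ is at $a_i-7$ and $Y=0$.
\item[(3)] Move the control head back three steps, to the position $M-l'+4$ of height $0$. Advance head $i$ seven steps. Move the control head back four steps.
\end{itemize}
In (1) and (3), we have $X+|Y|=4$ while head $i$ moves.
When the control head is $j$ steps away from the named position, its height is at most $j$ and $|Y|$ is smaller by $j$.
In (2), we have $X\le4$ and $Y\in\{0,1\}$, and parity gives (\ref{eq:diamond}).
So all these steps are possible.
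Removing an item is the reverse process.

Conversely, consider a sequence of moves from the source to the target.
Call a moment {\em marked} if it is the first or the last, or if some item head is at a peak.
At a marked moment, let $A$ be the set of items whose heads are in the right halves of their tapes.
If a head is at a peak, then (\ref{eq:diamond}) shows that $Y=0$ and that all other main heads have height $0$.
So the other item heads are at ends of their tapes, and the control head is at $M-a(A)\pm4$.
This position has height $0$, and $a(A)$ and all members of $L$ are multiples of $16$.
Hence $a(A)\in L$.

Between two consecutive marked moments, no head visits a peak.
A head which is at an end at one of these moments is therefore in the same half at the other.
So only an item whose head is at a peak at both moments can enter or leave $A$, and there is at most one such item.
The sets $A$ thus solve the instance of {\sc allowed sums}.
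\qed

\subsection{Details on the bandwidth}

\subsubsection{Proof of Lemma~\ref{lem:bandwidth}.}
List the nodes of a stack {\em upwards} as $\ell_1,\ell_2,p_2,\ell_3,p_3,\ldots,\ell_m,p_m$, where $p_j$ is the top node of $H_j$.
Order the nodes of the network as follows.
For $i=1,\ldots,n$, list $P_i$ upwards, then $K_i$ if $i\ge2$, then $J_i$, and then $S_i$ downwards.
List $Z$ downwards at the end.
Every node is passed over by at most one link of the path $J_1,K_2,\ldots,K_n,Z$ and by at most one other link.
Every gap between consecutive nodes is crossed by at most three links.

We distribute the vertices of $G$ over a sequence of layers, so that each edge lies within one layer or joins consecutive layers.
A junction gets one layer for its two vertices.
A switch of label $0$ (before the offset is added) gets the layers $\{x_0,x_5\}$, $\{x_1,x_4\}$, $\{x_2,x_3,x'\}$.
Each other switch gets the layers
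\[
\{u,v,w'\},\quad\{z,y_1,w_2\},\quad\{x_0,y_2,y',w_1\},\quad\{x_1,x_5,y_3,w_0\},\quad\{x_2,x_3,x_4,x'\}.
\]
In both cases, the layer with the terminals faces the other end of the link of the leaf.
Insert six more layers in every gap between consecutive nodes.

Give each link path one vertex in every layer strictly between its ends.
To correct its length modulo three, insert at most two more vertices of the path into one layer of the first gap which it crosses.
At most six paths cross a gap, so different paths can use different layers for this.
A layer of a node now has at most $4+4$ vertices, and a layer in a gap has at most $6+2$.
The graph has polynomial size, and numbering its vertices layer by layer gives bandwidth at most $2\cdot8-1=15$.
\qed

\end{document}
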